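\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Non-Gibbsianness and bifurcation for Kac spin-flip systems\\
at arbitrary dynamical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Ising spins with a Kac-type interaction under an interacting spin-flip dynamics.
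For independent spin flips, Fern\'andez, den Hollander and Mart\'inez identified the
discontinuities of the time-evolved specification kernel with the profiles that have more
than one optimal history. They conjectured that the same holds at finite dynamical
temperature. We prove this for every dynamical temperature and every profile that is not
frozen at $\pm1$ on an open set. The interaction may have either sign and the dynamics need
not be reversible. For frozen profiles the equivalence can fail, even for independent spin
flips, but it holds for all profiles once the time is perturbed along with the conditioning.

We also compute the limiting kernel. It contains a reaction term that is missing from the
formulas in the literature. As applications we obtain short-time Gibbsianness, an explicit
time after which heating from low temperature has destroyed Gibbsianness, and Kac models
that become non-Gibbs strictly earlier than their Curie-Weiss counterpart.
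\end{abstract}

\section{Introduction and main results}

\subsection{Background}

Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR02} showed that a Glauber dynamics
can destroy the Gibbs property in finite time. In \cite{EFHR10} they proposed an explanation
in terms of large deviations: a conditioning should be bad precisely when the system has
several cheapest ways of reaching it.

For \emph{independent} dynamics the link with a variational problem is well understood. See
K\"ulske and Le Ny \cite{KL07} and Fern\'andez, den Hollander and Mart\'inez \cite{FHM13}
for the Curie-Weiss model, and \cite{HRZ15,KK,KM} for other mean-field models. The Kac model,
where the conditioning is a whole profile, was treated by Fern\'andez, den Hollander and
Mart\'inez in \cite{FHM14}. Their main theorem is the equivalence of non-Gibbsianness and
bifurcation at dynamical inverse temperature $\beta'=0$, and they conjecture that it extends
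to $\beta'>0$ \cite[Section 1.8]{FHM14}.

For \emph{interacting} dynamics, Ermolaev and K\"ulske \cite{EK10} analyzed the optimal
trajectories of the Curie-Weiss model. Kraaij, Redig and van Zuijlen \cite{KRZ} proved, for
a one-dimensional order parameter, that uniqueness of optimal trajectories is equivalent to
differentiability of the time-evolved rate function. They state the general equivalence with
Gibbsianness as a conjecture. Sharp thresholds in a Kac setting were obtained for the fuzzy
Potts model by Jahnel and K\"ulske \cite{JK} and by Henning, Kraaij and K\"ulske \cite{HKK}.
These coincide with the mean-field thresholds.

\subsection{Motivation and outline}

Two obstacles arise when $\beta'>0$. First, the action no longer splits into one Curie-Weiss
problem for each point of the torus. Second, a tagged spin acts back on the other spins. It
changes each of their $n^d$ flip rates by order $n^{-d}$, and along an atypical trajectory
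these changes add up to an effect of order one. The kernel formulas given for $\beta'>0$ in
\cite[Section 2]{EK10} and \cite[Section 1.7]{FHM14} omit this effect, and we will see that
they fail already for the stationary process.

We attach to each optimal trajectory an \emph{effective field}, whose final value determines
the trajectory (Proposition~\ref{fields}). In the absence of bifurcation this final value
gives the kernel (Theorem~\ref{kernel}). The main result is the equivalence in
Theorem~\ref{main}. Theorem~\ref{frozen} shows that its hypothesis on the profile cannot be
dropped, and Theorem~\ref{bif} gives applications. The proofs are in
Sections~\ref{S2}--\ref{S3}, with one concentration estimate deferred to
Appendix~\ref{appA}.

Several tools are borrowed. The Girsanov representation by empirical measures of single-spin
paths is as in \cite{DH96}. The appendix uses the entropy method of \cite{MS82,DE97}.
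Removing and reinserting a spin is the cavity method \cite{MPV}. The use of semiconcavity,
and the uniqueness of truncated optimal trajectories, come from optimal control
\cite{CS04}; see \cite{KRZ,CD} for finite-dimensional mean-field versions.

\subsection{Hamiltonian and stochastic dynamics}

Write $\T^d=\R^d/\Z^d$, $\Delta_n=\Z^d/n\Z^d$, $N=n^d$ and $\Omega_n=\{-1,+1\}^{\Delta_n}$.
Let $J,h\in C(\T^d)$ with $J$ even, and let $\beta\geq0$. No sign is imposed on $J$. The
initial law is $\mu^n=e^{-\beta H^n}/Z^n$, where
\begin{equation}
H^n(\sigma)=-\frac1{2N}\sum_{x,y\in\Delta_n}J(\tfrac{x-y}n)\sigma(x)\sigma(y)
-\sum_{x\in\Delta_n}h(\tfrac xn)\sigma(x).
\end{equation}
Let $K\in C(\T^d)$. Let $c_\pm(u,z)$ be strictly positive functions on
$\T^d\times[-\|K\|_\infty,\|K\|_\infty]$ that are continuous together with their first two
$z$-derivatives, and write $c'_\pm=\partial_zc_\pm$. The spin at $x$ flips at rate
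\begin{equation}\label{rates}
c_{\sigma(x)}\Big(\frac xn,\ \frac1N\sum_{y\neq x}K(\tfrac{x-y}n)\sigma(y)\Big).
\end{equation}
The law at time $t$ is denoted by $\mu^n_t$. The Glauber dynamics of \cite{FHM14} at inverse
temperature $\beta'\geq0$ is the case
\begin{equation}\label{glauber}
K=J,\qquad c_k(u,z)=\frac{\exp[-k\beta'(z+h(u))]}{2\cosh[\beta'(z+h(u))]}.
\end{equation}
The rates of \cite{EK10} are also of the form \eqref{rates}.

\subsection{Gibbs versus non-Gibbs}

A \emph{profile} is an element of $B$, the closed unit ball of $L^\infty(\T^d)$. For
$\eta_n\in\Omega_n$ we write $\eta_n\to\alpha$ when $N^{-1}\sum_x\eta_n(x)\delta_{x/n}$
converges weakly to $\alpha(u)\,du$. Every profile is such a limit. For $u\in\T^d$ put
\begin{equation}
\gamma^{u,n}_t(k\mid\eta)=\mu^n_t\big(\sigma(\lfloor nu\rfloor)=k\ \big|\
\sigma(y)=\eta(y)\ \ \forall\,y\neq\lfloor nu\rfloor\big).
\end{equation}

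\begin{definition}{\rm\bf[Regular, good and unsaturated profiles]}
Let $t>0$ and $\alpha'\in B$.\\
(a) $\alpha'$ is \emph{regular} at time $t$ if, for every $u$, the limit
$\gamma^u_t(\cdot\mid\alpha')=\lim_n\gamma^{u,n}_t(\cdot\mid\eta_n)$ exists and is the same
for all $\eta_n\to\alpha'$. It is \emph{strongly regular} if moreover
$\gamma^{u,n}_{t_n}(\cdot\mid\eta_n)$ has this limit for all $t_n\to t$ and
$\eta_n\to\alpha'$.\\
(b) $\alpha'$ is \emph{good} if all profiles in some $L^\infty$-neighborhood of $\alpha'$
are regular, and \emph{bad} otherwise. The sequence $(\mu^n_t)_n$ is \emph{Gibbs} if every
profile is good, or equivalently if every profile is regular.\\
(c) $\alpha'$ is \emph{unsaturated} if $\{|\alpha'|<1\}$ meets every non-empty open set in a
set of positive measure.
\end{definition}

Part (b) is the definition used in \cite{FHM14}.

\subsection{Rate function and critical trajectories}

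Put $\rho_k(m)=\frac12(1+km)$ and $\Phi(m)=\sum_k\rho_k(m)\log(1+km)$. Let
$\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\T^d)$. A \emph{trajectory} is a
map $\phi\colon[0,t]\to B$ with $\phi_s=\phi_0+\int_0^s\dot\phi_r\,dr$ for some
$\dot\phi\in L^1([0,t]\times\T^d)$. Its cost is
\begin{equation}\label{cost}
I^t(\phi)=\int\Phi(\phi_0)\,du-\beta\langle\tfrac12J*\phi_0+h,\phi_0\rangle
+\int_0^t\!ds\int\!du\ L\big(u,K*\phi_s(u);\phi_s(u),\dot\phi_s(u)\big),
\end{equation}
where
\begin{equation}\label{lagr}
L(u,z;m,v)=\sup_{p\in\R}\Big\{pv-\sum_{k=\pm1}\rho_k(m)\,c_k(u,z)\,(e^{-2kp}-1)\Big\}.
\end{equation}
This is the large deviation functional of \cite{Co87,FHM14}, written for the rates
\eqref{rates}. (The closed form displayed in \cite[Section 1.6]{FHM14} is the one for
$c_k=\exp[-k\beta'(z+h)]$, which is also covered.) We will not need the large deviation
principle itself.

A \emph{history} of $\alpha'$ at time $t$ is a global minimizer of $I^t$ among the
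trajectories with $\phi_t=\alpha'$. \emph{Bifurcation} means that there is more than one
history. Define
\begin{equation}
V_t(\alpha')=\inf\{I^t(\phi)\colon\phi_t=\alpha'\}-\int\Phi(\alpha')\,du.
\end{equation}

\begin{proposition}\label{fields}{\rm\bf[Effective field of a history]}
Every $\alpha'\in B$ has a history at every time $t>0$. For each history $\phi$ there is a
unique $g$ such that $(\phi,g)\in C^1([0,t];L^\infty(\T^d)\times C(\T^d))$ and
\begin{equation}\label{ham}
\begin{aligned}
\dot\phi&=(1+\phi)\,c_-e^{-2g}-(1-\phi)\,c_+e^{2g},&\qquad\phi_t&=\alpha',\\
\dot g&=\tfrac12c_-(1+e^{-2g})-\tfrac12c_+(1+e^{2g})+b,&g_0&=\beta(J*\phi_0+h).
\end{aligned}
\end{equation}
Here $c_k$ and $c_k'$ at the point $(s,u)$ are evaluated at $(u,K*\phi_s(u))$, and
\begin{equation}\label{react}
b_s(u)=\int dv\,K(v-u)\sum_{k=\pm1}
\Big(c'_k\,\big[\rho_{-k}(\phi)e^{2kg}-\rho_k(\phi)\big]\Big)(s,v).
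\end{equation}
The field $g$ is bounded uniformly over all $\alpha'$, all histories and all $t$ in a
bounded interval. Distinct histories of $\alpha'$ have distinct final fields $g_t$.
\end{proposition}

\noindent{\bf Remark:} These are Hamilton's equations with the momentum written as
$\operatorname{artanh}\phi-g$. The momentum diverges at $\phi=\pm1$, but $g$ does not.

\subsection{Link to the specification kernel}

\begin{theorem}\label{kernel}{\rm\bf[Effective energy and specification kernel]}
Let $t>0$ and $\alpha'\in B$.\\
(i) If $\eta_n\to\alpha'$, then $-N^{-1}\log[Z^n\mu^n_t(\eta_n)]\to V_t(\alpha')$.\\
(ii) If $\alpha'$ has a unique history, with effective field $g$, then $\alpha'$ is strongly
regular and
\begin{equation}\label{gamma}
\gamma^u_t(k\mid\alpha')=\frac{e^{kg_t(u)}}{2\cosh g_t(u)},\qquad k=\pm1,\ u\in\T^d.
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}\\
(1) If $b$ is deleted from \eqref{ham}, then $y=\tanh g$ solves $\dot y=(1-y)c_--(1+y)c_+$.
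This is the forward equation of one spin driven by the optimal trajectory, which is the
prescription of \cite{EK10,FHM14}. For independent flips $b=0$, and the two formulas
agree.\\
(2) In general $b$ cannot be deleted. Take \eqref{glauber} with $J\equiv1$, $h\equiv0$,
$\beta'=\beta\in(0,1)$, and let $\alpha'\equiv m'\in(0,1)$. Then $\mu^n_t=\mu^n$, so all
profiles are strongly regular and the kernel at $\alpha'$ has mean $\tanh\beta m'$. By
Theorem~\ref{main}(i) below the history is unique, hence constant in space. Applying
\eqref{gamma} at time $s$ gives $g_s=\beta\phi_s$. Thus $\dot\phi=\phi-\tanh\beta\phi$, and
$0<\phi_s<m'$ for $s<t$. The prescription without $b$ gives the wrong mean
\[
e^{-t}\tanh\beta\phi_0+\int_0^te^{s-t}\tanh\beta\phi_s\,ds<\tanh\beta m'.
\]

\subsection{Non-Gibbsianness and bifurcation}

\begin{theorem}\label{main}{\rm\bf[Equivalence at every dynamical temperature]}
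Consider any rates of the form \eqref{rates}, for instance \eqref{glauber} with any
$\beta'\geq0$. Let $t>0$ and $\alpha'\in B$.\\
(i) $\alpha'$ is strongly regular if and only if it has a unique history.\\
(ii) If $\alpha'$ is unsaturated, then the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha'$ has a unique history.
\item[(b)] $\alpha'$ is regular.
\item[(c)] The kernel is continuous at $\alpha'$: for every $u$,
$\gamma^u_t(\cdot\mid\alpha_i)$ converges whenever the profiles $\alpha_i$ are regular and
$\|\alpha_i-\alpha'\|_\infty\to0$.
\item[(d)] $V_t$ is differentiable at $\alpha'$: there is an $f\in L^2(\T^d)$ such that
$V_t(\alpha)=V_t(\alpha')+\langle f,\alpha-\alpha'\rangle+o(\|\alpha-\alpha'\|_2)$ for
$\alpha\in B$.
\end{itemize}
In that case $f=-g_t$.\\
(iii) The profiles with a unique history are $L^\infty$-dense in $B$. A profile with
$\|\alpha'\|_\infty<1$ is bad if and only if it lies in the $L^\infty$-closure of the set of
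profiles with more than one history.
\end{theorem}

\noindent{\bf Remarks:}\\
(1) The equivalence of (a) and (c) is the conjecture of \cite{FHM14}. In particular,
$(\mu^n_t)_n$ is Gibbs if there is no bifurcation, and is non-Gibbs if there is bifurcation
at some unsaturated profile.\\
(2) When $J,K,h,c_\pm$ do not depend on $u$, the model is the Curie-Weiss model. For this
model and every magnetization in $(-1,1)$, the equivalence of (a) and (b) is the link with
Gibbsianness conjectured in \cite{KRZ}.

\medskip
The equivalence in \cite{FHM14} is stated for all $\alpha'\in B$. The next result shows that
some restriction is needed, already for $\beta'=0$.

\begin{theorem}\label{frozen}{\rm\bf[Bifurcation without loss of Gibbsianness]}
Take \eqref{glauber} with $d\geq3$, $J\equiv1$, $\beta=2$ and $\beta'=0$. For every $t>0$
there is an $h\in C(\T^d)$ such that $(\mu^n_t)_n$ is Gibbs, although $\alpha'\equiv-1$ has
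more than one history at time $t$.
\end{theorem}

\subsection{Bifurcation analysis}

Put $\hat J(q)=\int J(u)\cos(2\pi q\cdot u)\,du$ for $q\in\Z^d$, and $J_*=\sup_q\hat J(q)$.
If $J\geq0$, then $J_*=\int J$. When $\beta J_*>1$ and $0\leq\beta'<\beta$, define
\begin{equation}\label{tc}
t_c=\frac1{2(1-\beta'J_*)}\log\frac{(\beta-\beta')J_*}{\beta J_*-1},
\end{equation}
extended by continuity to $\beta'J_*=1$.

\begin{theorem}\label{bif}
(i) {\rm\bf[Short-time Gibbsianness]} For any rates \eqref{rates} there is a $t_0>0$ such
that $(\mu^n_t)_n$ is Gibbs for all $0<t\leq t_0$.\\
(ii) {\rm\bf[Mean-field singularities persist]} Suppose that $h$ and $c_\pm$ do not depend
on $u$, and let $m'\in(-1,1)$. If $\alpha'\equiv m'$ is not regular at time $t$ for the
Curie-Weiss model, in which $J,K$ are replaced by the constants $\int J,\int K$, then it is
not regular at time $t$ for the Kac model.\\
(iii) {\rm\bf[Heating]} Take \eqref{glauber} with $h\equiv0$, $\beta J_*>1$ and
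$0\leq\beta'<\beta$. Then $\alpha'\equiv0$ is bad for all $t>t_c$.\\
(iv) {\rm\bf[Non-constant profiles can turn bad first]} Take \eqref{glauber} with
$h\equiv0$, $\beta'=0$, $J\geq0$, $\int J=1$ and $1<\beta\leq\frac32$. Every constant
profile has a unique history for $0<t\leq t_c$. If $\hat J(q)<0$ for some $q$, then for all
small $\eps>0$ the profile $\eps\cos(2\pi q\cdot u)$ is bad for all
$t\in[t_c-\eps^3,t_c]$.
\end{theorem}

\noindent{\bf Remarks:}\\
(1) For $\beta'=0$ and $J\geq0$, parts (i)--(iii) go back to \cite{FHM14}. For $J\equiv1$,
\eqref{tc} is the time found in \cite{KL07,EK10}, up to the normalization of the rates.\\
(2) In the setting of (iv) the Curie-Weiss model is Gibbs up to time $t_c$
\cite{KL07,FHM13}. So for $J(u)=1-\cos2\pi u_1$, say, the Kac model loses Gibbsianness
strictly earlier, in contrast with the fuzzy Potts results of \cite{JK,HKK}. We do not
determine the exact first transition time.

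\section{Proof of Proposition \ref{fields} and Theorems \ref{kernel}--\ref{main}}\label{S2}

Constants $C$ may change from line to line. They never depend on $n$ or on the profile.

\subsection{A variational problem on single-spin paths}

Fix $t>0$. Let $W$ be the set of right-continuous paths $\omega\colon[0,t]\to\{-1,+1\}$ with
finitely many jumps, all in $(0,t)$. Write $\tau(\omega)$ for the set of jump times and
$\#=\#(\omega)$ for their number. Paths converge when their final values, numbers of jumps
and jump times converge. This makes $W$ and $X=\T^d\times W$ Polish spaces.

Let $\cP_1$ be the set of probability measures $Q$ on $X$ with $Q(\#)<\infty$, with the
Polish topology of weak convergence of the finite measures $(1+\#)Q$. If $Q_i\to Q$ in
$\cP_1$, then $Q_i(f)\to Q(f)$ for every $Q$-a.e.\ continuous $f$ with $|f|\leq C(1+\#)$.

Let $R_k$ be the law of the path with $\omega_t=k$ whose jump times form a rate-one Poisson
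process. For $\alpha\in B$ put
\[
R^\alpha(du,d\omega)=du\sum_k\rho_k(\alpha(u))\,R_k(d\omega).
\]
Let $\cQ(\alpha)$ be the closed set of $Q\in\cP_1$ under which $(u,\omega_t)$ has the same
law as under $R^\alpha$. We write $S(\cdot\mid\cdot)$ for relative entropy, and freely use
its joint lower semicontinuity and the entropy inequality
$Q(f)\leq S(Q\mid R)+\log R(e^f)$.

Choose increasing compact sets $W_i\subset W$ with $R_\pm(W\setminus W_i)\leq e^{-3i}$, and
put $\Psi=\sum_{i\geq1}1_{W\setminus W_i}+\frac14\log(\#!)$. This function has compact level
sets and is superlinear in $\#$. Hence, by Cauchy-Schwarz and Prokhorov's theorem,
\begin{equation}\label{Psi}
R_\pm(e^\Psi)<\infty,\qquad\{Q\colon Q(\Psi)\leq r\}\text{ is compact in }\cP_1
\text{ for every }r.
\end{equation}

For a measurable $z\colon[0,t]\to[-\|K\|_\infty,\|K\|_\infty]$ define the Girsanov exponent,
and its derivative in a bounded direction $y$, by
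\begin{align*}
A(u,\omega;z)&=\sum_{s\in\tau(\omega)}\log c_{\omega_{s-}}(u,z_s)
-\int_0^t[c_{\omega_s}(u,z_s)-1]\,ds,\\
A'(u,\omega;z)[y]&=\sum_{s\in\tau(\omega)}\frac{c'_{\omega_{s-}}}{c_{\omega_{s-}}}(u,z_s)\,y_s
-\int_0^tc'_{\omega_s}(u,z_s)\,y_s\,ds.
\end{align*}
For $\|y\|_\infty\leq1$, both are bounded by $C(1+\#)$, and both are Lipschitz in $z$ for
the supremum norm with constant $C(1+\#)$. For $Q\in\cP_1$ put
\[
z^Q_s(u)=\int K(u-v)\,\xi_s\,Q(dv,d\xi),\qquad a^Q(u)=\int J(u-v)\,\xi_0\,Q(dv,d\xi),
\]
and
\begin{align}
F(Q)&=\int\Big\{\beta\big(\tfrac12a^Q(u)+h(u)\big)\omega_0+A(u,\omega;z^Q(u))\Big\}\,
Q(du,d\omega),\notag\\
D_Q(u,\omega)&=\beta\big(a^Q(u)+h(u)\big)\omega_0+A(u,\omega;z^Q(u))\notag\\
&\qquad+\int K(v-u)\,A'(v,\xi;z^Q(v))[\omega]\,Q(dv,d\xi),\label{DQ}\\
Z^Q(u,k)&=\int e^{D_Q(u,\omega)}R_k(d\omega).\notag
\end{align}
Then $|F(Q)|\leq C(1+Q(\#))$ and $|D_Q|\leq C(1+\#+Q(\#))$. Let
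$\|\nu\|_\#=\int(1+\#)\,d|\nu|$. Since $a^Q$ and $z^Q$ are linear in $Q$, Taylor's formula
gives
\begin{equation}\label{taylor}
|F(\tilde Q)-F(Q)-(\tilde Q-Q)(D_Q)|\leq C(1+Q(\#))\,\|\tilde Q-Q\|_\#^2.
\end{equation}

\begin{lemma}\label{cont}
If $Q_i\to Q$ in $\cP_1$ and $Q\ll R^0$, then $z^Q$ is continuous, $F(Q_i)\to F(Q)$, and
$Z^{Q_i}(u,k)\to Z^Q(u,k)$ for all $u,k$.
\end{lemma}

\begin{proof}
Let $(s_i,u_i)\to(s,u)$. If $(v_i,\xi^i)\to(v,\xi)$ and $s\notin\tau(\xi)$, then
$K(u_i-v_i)\xi^i_{s_i}\to K(u-v)\xi_s$. The condition $s\notin\tau(\xi)$ holds $Q$-a.s., so
the extended continuous mapping theorem gives $z^{Q_i}_{s_i}(u_i)\to z^Q_s(u)$. Hence $z^Q$
is continuous and $z^{Q_i}\to z^Q$ uniformly. Likewise $a^{Q_i}\to a^Q$ uniformly.

By the Lipschitz bounds we may therefore replace $z^{Q_i},a^{Q_i}$ by $z^Q,a^Q$ in $F(Q_i)$
and $D_{Q_i}(u,\omega)$. The integrand of $F$ is then continuous. The integrand in
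\eqref{DQ} is continuous at each $(v,\xi)$ with $\tau(\xi)\cap\tau(\omega)=\emptyset$, hence
$Q$-a.e. So $F(Q_i)\to F(Q)$ and $D_{Q_i}\to D_Q$ pointwise. Dominated convergence gives the
last claim.
\end{proof}

On $\cQ(\alpha)$ consider the functional
\[
\cE_\alpha(Q)=S(Q\mid R^\alpha)-F(Q),
\]
and put $\phi^Q_s(u)=Q(\omega_s\mid u)$. Suppose that $\cE_\alpha(Q)<\infty$. Then
$Q\ll R^0$, so the mean measure of the jumps from $k$ to $-k$ has an integrable density
$j_k(s,u)$ on $[0,t]\times\T^d$. Thus $\phi^Q$ is a trajectory, with
\begin{equation}\label{conteq}
\dot\phi^Q=2(j_--j_+),\qquad z^Q_s=K*\phi^Q_s.
\end{equation}
The last term of \eqref{DQ} then equals $\int_0^tb_s(u)\omega_s\,ds$, where
\begin{equation}\label{bQ}
b_s(u)=\int dv\,K(v-u)\sum_k\Big(\frac{c'_k}{c_k}\,\big[j_k-\rho_k(\phi^Q)c_k\big]\Big)(s,v).
\end{equation}
Note that $\int_0^t\|b_s\|_\infty\,ds\leq C(1+Q(\#))$, and that $D_Q$ is continuous on $X$.

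The next lemma is the usual contraction from path measures to trajectories.

\begin{lemma}\label{contr}
(a) If $\cE_\alpha(Q)<\infty$, then $I^t(\phi^Q)\leq\cE_\alpha(Q)+\int\Phi(\alpha)$.\\
(b) If $I^t(\phi)<\infty$ and $\phi_t=\alpha$, then some $Q\in\cQ(\alpha)$ has $\phi^Q=\phi$
and $\cE_\alpha(Q)+\int\Phi(\alpha)\leq I^t(\phi)$.\\
Consequently $V_t(\alpha)=\inf\cE_\alpha$, and the histories of $\alpha$ are exactly the
trajectories $\phi^Q$ with $Q$ a minimizer of $\cE_\alpha$.
\end{lemma}

\begin{proof}
Fix $\phi$ and put $P=e^{A(u,\omega;K*\phi(u))}R^0$. Under $P$, given $u$, the path is a
Markov chain with uniform initial law and rates $c_k=c_k(u,K*\phi_s(u))$. Since
$dR^\alpha/dR^0=1+\omega_t\alpha(u)$, every $Q\in\cQ(\alpha)$ with $\phi^Q=\phi$ satisfies
\[
\cE_\alpha(Q)+\int\Phi(\alpha)=S(Q\mid P)-\beta\langle\tfrac12J*\phi_0+h,\phi_0\rangle.
\]
So we must compare $S(Q\mid P)$ with $\int\Phi(\phi_0)+\iint L$. Put
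$\ell(j,r)=\sup_f\{jf-r(e^f-1)\}=j\log(j/r)-j+r$. The Legendre transform of a sum is an
infimal convolution, so
\begin{equation}\label{flux}
L(u,z;m,v)=\min\Big\{\sum_k\ell(j_k,\rho_k(m)c_k)\colon j_\pm\geq0,\ 2(j_--j_+)=v\Big\}.
\end{equation}

(a) For bounded measurable $f_0(u)$ and $f_\pm(s,u)$, the exponential of
\[
f_0\omega_0-\log\cosh f_0+\sum_{s\in\tau(\omega)}f_{\omega_{s-}}(s,u)
-\int_0^tc_{\omega_s}\big(e^{f_{\omega_s}(s,u)}-1\big)\,ds
\]
has $P$-mean one. Apply the entropy inequality and optimize over $f_0,f_\pm$. This gives
$S(Q\mid P)\geq\int\Phi(\phi_0)+\iint\sum_k\ell(j_k,\rho_k(\phi)c_k)$. Now use
\eqref{conteq} and \eqref{flux}.

(b) Let $j_\pm(s,u)$ be the minimizer in \eqref{flux} along $\phi$. It is integrable,
because $j\leq\ell(j,r)+(e-1)r$. For $\eps\in(0,1)$ put $\phi^\eps=(1-\eps)\phi$ and
$j^\eps=(1-\eps)j$, so that $\rho_k(\phi^\eps)=(1-\eps)\rho_k(\phi)+\eps/2$. For a.e.\ $u$
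the rates $j^\eps_k/\rho_k(\phi^\eps)$ are integrable in time. Let $Q^\eps$ be the law under
which $u$ is uniform and $\omega$ is the chain with these rates and initial mean
$\phi^\eps_0(u)$. The forward equation shows that its mean at time $s$ is $\phi^\eps_s(u)$.
By Girsanov's formula and the joint convexity of $\ell$,
\[
S(Q^\eps\mid P)=\int\Phi(\phi^\eps_0)+\iint\sum_k\ell\big(j^\eps_k,\rho_k(\phi^\eps)c_k\big)
\leq\int\Phi(\phi_0)+\iint L+C\eps.
\]
So $Q^\eps$ has a weak limit point $Q$ as $\eps\downarrow0$, and
$S(Q\mid P)\leq\int\Phi(\phi_0)+\iint L$. In particular $Q(\#)<\infty$ and $Q\ll R^0$. Each
map $\omega\mapsto\omega_s$ is then $Q$-a.s.\ continuous, whence $\phi^Q=\phi$.
\end{proof}

\subsection{Proof of Proposition \ref{fields}}

\begin{proof}
Write $\alpha=\alpha'$.

\medskip\noindent{\bf 1.} \emph{Existence.}
The entropy inequality gives $p\,Q(\#)\leq S(Q\mid R^\alpha)+t(e^p-1)$ for all $p>0$. Hence
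$\cE_\alpha(Q)\geq\frac12S(Q\mid R^\alpha)-C$, while $\cE_\alpha(R^\alpha)\leq C$. A
minimizing sequence thus has bounded entropy, and is relatively compact by \eqref{Psi}. By
lower semicontinuity and Lemma~\ref{cont}, its limit points are minimizers. Every minimizer
satisfies
\begin{equation}\label{apriori}
S(Q\mid R^\alpha)+Q(\#)\leq C,
\end{equation}
uniformly in $\alpha$ and in bounded $t$. By Lemma~\ref{contr}, histories exist.

\medskip\noindent{\bf 2.} \emph{Form of a minimizer.}
Let $Q$ be a minimizer and let $\tilde Q\in\cQ(\alpha)$ have finite entropy. Convexity of
$S$ and \eqref{taylor} give
\[
0\leq\cE_\alpha\big((1-\eps)Q+\eps\tilde Q\big)-\cE_\alpha(Q)
\leq\eps\big[S(\tilde Q\mid R^\alpha)-S(Q\mid R^\alpha)-(\tilde Q-Q)(D_Q)\big]+O(\eps^2).
\]
So $Q$ minimizes $\tilde Q\mapsto S(\tilde Q\mid R^\alpha)-\tilde Q(D_Q)$ on $\cQ(\alpha)$.
Up to a constant, this is the entropy of $\tilde Q$ relative to
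$e^{D_Q}R^\alpha/Z^Q(u,\omega_t)$, which belongs to $\cQ(\alpha)$. Therefore
\begin{equation}\label{EL}
Q=du\sum_k\rho_k(\alpha(u))\,Q_{u,k},\qquad Q_{u,k}=\frac{e^{D_Q(u,\cdot)}}{Z^Q(u,k)}\,R_k.
\end{equation}

\medskip\noindent{\bf 3.} \emph{The equations.}
Let $\phi=\phi^Q$ and fix $u$. By \eqref{EL}, $Q(\cdot\mid u)$ has density
$e^{D_Q}(1+\omega_t\alpha(u))/Z^Q(u,\omega_t)$ with respect to the stationary rate-one
chain. By \eqref{bQ} this density is the product of a factor from $[0,s]$, which includes
the initial weight, and a factor from $(s,t]$, which includes the final weight. Let $Z_s(k)$
and $Y_s(k)$ be their expectations for the rate-one chain given $\omega_s=k$. Then
$Z_t(k)=Z^Q(u,k)$, and the Feynman-Kac formula reads
\[
\dot Z_s(k)=c_{-k}Z_s(-k)-c_kZ_s(k)+kb_sZ_s(k),\qquad Z_0(k)=e^{k\beta(J*\phi_0+h)(u)}.
\]
Define $g_s(u)=\frac12\log[Z_s(+1)/Z_s(-1)]$. This is continuous in $u$, solves the second
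line of \eqref{ham} with $b$ given by \eqref{bQ}, and satisfies
\begin{equation}\label{gZ}
e^{2g_t(u)}=Z^Q(u,+1)/Z^Q(u,-1).
\end{equation}
The Markov property gives $\rho_k(\phi_s)=\frac12Z_s(k)Y_s(k)$ and
$j_k=\frac12Z_s(k)\,c_k\,Y_s(-k)$. Hence
\[
j_k=\rho_{-k}(\phi)\,c_k\,e^{2kg}.
\]
Substitution turns \eqref{conteq} into the first line of \eqref{ham}, and \eqref{bQ} into
\eqref{react}.

\medskip\noindent{\bf 4.} \emph{Bounds and uniqueness.}
We have $\dot g\leq c_-+|b|$ where $g\geq0$, and $\dot g\geq-c_+-|b|$ where $g\leq0$. So
$|g|\leq\|g_0\|_\infty+Ct+\int_0^t\|b_s\|_\infty ds\leq C$ by \eqref{apriori}. The vector
field in \eqref{ham}--\eqref{react} is bounded and Lipschitz, for the supremum norms, on
$B\times\{g\in C(\T^d)\colon\|g\|_\infty\leq C\}$. Thus $(\phi,g)$ is $C^1$, and by
Gronwall's lemma it is determined by its value at any one time. In particular
$(\alpha',g_t)$ determines $\phi$. Finally, $\phi$ determines $g$, because the right-hand
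side of the first equation is strictly decreasing in $g$. By \eqref{react} and \eqref{EL},
$\phi$ then also determines $Q$. So $Q\mapsto\phi^Q$ is a bijection from minimizers to
histories.
\end{proof}

\subsection{Proof of Theorem \ref{kernel}}

The following proposition handles the conditioning on an exact final configuration. It is
proved in Appendix~\ref{appA}.

\begin{proposition}\label{conc}{\rm\bf[Concentration]}
Let $\eta_n\to\alpha$, and let $\Lambda_n$ be $\Delta_n$ with at most one site removed. On
$W^{\Lambda_n}$ put $\mathbf R_n=\bigotimes_yR_{\eta_n(y)}$ and
$M_n=|\Lambda_n|^{-1}\sum_y\delta_{(y/n,\omega^y)}$. Let
$\mathbf P_n=\cZ_n^{-1}e^{|\Lambda_n|U_n}\mathbf R_n$ be probability measures, where
\begin{equation}\label{Un}
|U_n-F(M_n)|\leq\eps_n(1+M_n(\#))\quad\text{for constants }\eps_n\to0.
\end{equation}
Then:\\
(a) $|\Lambda_n|^{-1}\log\cZ_n\to-V_t(\alpha)$.\\
(b) $\limsup_n\mathbf E_n\,e^{pM_n(\#)}<\infty$ for every $p>0$.\\
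(c) The laws of $M_n$ under $\mathbf P_n$ are tight on $\cP_1$, and each limit point is
concentrated on the minimizers of $\cE_\alpha$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $t_n\to t$ and $\eta_n\to\alpha'$. Running the dynamics up to time $t_n$ is the same as
running it up to time $t$ with rates $(t_n/t)c_k$. Let $A_n$ be $A$ for these rates.
Girsanov's formula, relative to stationary independent rate-one flips, gives
\begin{equation}\label{girs}
Z^n\mu^n_{t_n}(\eta)=\int e^{E_n}\prod_{y\in\Delta_n}R_{\eta(y)}(d\omega^y),\qquad
E_n=-\beta H^n\big((\omega^y_0)_y\big)+\sum_yA_n(\tfrac yn,\omega^y;z^y),
\end{equation}
where $z^y=N^{-1}\sum_{w\neq y}K(\frac{y-w}n)\,\omega^w$. Here we used that a.s.\ no two
paths jump at the same time.

\medskip\noindent
(i) Take $\Lambda_n=\Delta_n$. We have $\|z^y-z^{M_n}(y/n)\|_\infty\leq C/N$ and
$|A_n-A|\leq o(1)(1+\#)$. So $U_n=E_n/N$ satisfies \eqref{Un}, and
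Proposition~\ref{conc}(a) gives the claim.

\medskip\noindent
(ii) Put $x=\lfloor nu\rfloor$ and $\Lambda_n=\Delta_n\setminus\{x\}$. Let $E_n^\circ$ be
$E_n$ with the site $x$ deleted from all sums, including those in $H^n$ and $z^y$. As in
(i), $U_n=E_n^\circ/|\Lambda_n|$ satisfies \eqref{Un}. The resulting $\mathbf P_n$ and
$\cZ_n$ do not involve the spin at $x$.

Inserting a path $\omega$ at $x$ changes the exponent in three ways. It adds the initial
energy of $\omega_0$. It adds $A_n(x/n,\omega;z^x)$. And it shifts each $z^y$, $y\neq x$, by
$N^{-1}K(\frac{y-x}n)\,\omega$, which by Taylor's formula adds
\[
\frac1N\sum_{y\in\Lambda_n}K(\tfrac{y-x}n)\,A_n'\big(\tfrac yn,\omega^y;z^{M_n}(\tfrac yn)\big)[\omega]
+O\Big(\frac{1+M_n(\#)}N\Big).
\]
These contributions match the three terms of \eqref{DQ}. Since $x/n\to u$ and $t_n\to t$,
uniform continuity of the data gives constants $\eps_n\to0$ with
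\[
|E_n-E_n^\circ-D_{M_n}(u,\omega)|\leq\eps_n\big(1+\#(\omega)+M_n(\#)\big).
\]
Let $\eta_n^k$ be $\eta_n$ with the spin at $x$ set to $k$. Integrate over $\omega$ in
\eqref{girs}. By Proposition~\ref{conc}(b) and the exponential moments of $\#$ under $R_k$,
\[
\frac{Z^n}{\cZ_n}\,\mu^n_{t_n}(\eta_n^k)=\mathbf E_n\big[Z^{M_n}(u,k)\big]+o(1).
\]
The variables $Z^{M_n}(u,k)\leq Ce^{CM_n(\#)}$ are uniformly integrable, again by (b). The
history is unique, so $\cE_{\alpha'}$ has a unique minimizer $Q$, and $M_n\to Q$ in
probability by (c). By Lemma~\ref{cont} the right-hand side tends to $Z^Q(u,k)$. Now
\eqref{gZ} gives \eqref{gamma}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\cG(\alpha)\subset C(\T^d)$ be the set of final fields $g_t$ of the histories of
$\alpha$ at time $t$. By Proposition~\ref{fields} these sets are non-empty and uniformly
bounded, and $\cG(\alpha)$ is a singleton exactly when the history is unique. The task is to
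single out a given history by a small perturbation. The next lemma does this by varying the
time in (a) and the profile in (b).

\begin{lemma}\label{select}
(a) {\rm\bf[Truncation]} If $\phi$ is a history at time $t$ and $0<s<t$, then
$\phi|_{[0,s]}$ is the only history of $\phi_s$ at time $s$.\\
(b) {\rm\bf[Semiconcavity]} For all $\alpha,\tilde\alpha\in B$ and $g\in\cG(\alpha)$,
\begin{equation}\label{semi}
V_t(\tilde\alpha)\leq V_t(\alpha)-\langle g,\tilde\alpha-\alpha\rangle
+C\|\tilde\alpha-\alpha\|_2^2.
\end{equation}
(c) {\rm\bf[Limits of kernels]} Let $t_i\to t$ and $\|\alpha_i-\alpha'\|_\infty\to0$, with
$\alpha_i$ regular at time $t_i$. Suppose that $\alpha'$ is strongly regular at time $t$, or
that it is regular and $t_i=t$ for all $i$. Then
$\gamma^u_{t_i}(\cdot\mid\alpha_i)\to\gamma^u_t(\cdot\mid\alpha')$ for every $u$.
\end{lemma}

\begin{proof}
(a) The cost is additive in time, so $\phi|_{[0,s]}$ is a history. Any history of $\phi_s$,
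followed by $\phi|_{[s,t]}$, is a history $\tilde\phi$ of $\phi_t$. Let $g$ and $\tilde g$
be the effective fields of $\phi$ and $\tilde\phi$. The two trajectories agree on $[s,t]$,
so the first equation of \eqref{ham} forces $g=\tilde g$ there. Then $g_t=\tilde g_t$, and
hence $\phi=\tilde\phi$.

(b) Let $Q$ be the minimizer that corresponds to $g$. Keep its conditional laws \eqref{EL}
and put $\tilde Q=du\sum_k\rho_k(\tilde\alpha(u))\,Q_{u,k}\in\cQ(\tilde\alpha)$. We have
$S(Q_{u,k}\mid R_k)=Q_{u,k}(D_Q)-\log Z^Q(u,k)$, so \eqref{gZ} gives
\[
S(\tilde Q\mid R^{\tilde\alpha})-S(Q\mid R^\alpha)
=(\tilde Q-Q)(D_Q)-\langle g,\tilde\alpha-\alpha\rangle.
\]
By \eqref{apriori}, $|D_Q|\leq C(1+\#)$. Thus $Q_{u,k}(\#)\leq C$ and
$\|\tilde Q-Q\|_\#\leq C\|\tilde\alpha-\alpha\|_2$. Now use \eqref{taylor} and
$V_t(\tilde\alpha)\leq\cE_{\tilde\alpha}(\tilde Q)$.

(c) Fix $u$, and a metric for weak convergence of signed measures of total variation at most
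one. For each $i$ choose $\eta_{i,n}\to\alpha_i$. Choose $n_1<n_2<\cdots$ such that, for
$n\geq n_i$, the empirical density of $\eta_{i,n}$ and the kernel
$\gamma^{u,n}_{t_i}(\cdot\mid\eta_{i,n})$ are within $1/i$ of their limits. Apply the
hypothesis on $\alpha'$ to the sequence that equals $(t_i,\eta_{i,n})$ for
$n_i\leq n<n_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) One direction is Theorem~\ref{kernel}(ii). Conversely, let $\alpha'$ be strongly
regular, and let $\phi$ be any of its histories, with effective field $g$. By
Lemma~\ref{select}(a) and Theorem~\ref{kernel}(ii), $\phi_s$ is regular at time $s<t$, and
its kernel has mean $\tanh g_s(u)$. Let $s\uparrow t$. By Lemma~\ref{select}(c),
$\tanh g_t(u)$ is the mean of $\gamma^u_t(\cdot\mid\alpha')$. So all histories have the same
final field, and they coincide.

\medskip\noindent
(ii) Put $w=1-|\alpha'|$. Since $\alpha'$ is unsaturated,
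\begin{equation}\label{sep}
g,\tilde g\in C(\T^d),\quad wg=w\tilde g\text{ a.e.}\qquad\Longrightarrow\qquad g=\tilde g.
\end{equation}
Let $O$ be the open unit ball of $C(\T^d)$. For $\psi\in O$ put
$\alpha_\psi=\alpha'+w\psi\in B$. By \eqref{semi}, $V_t$ is Lipschitz in the $L^2$-norm.
Moreover, the function $\psi\mapsto C\|\alpha_\psi\|_2^2-V_t(\alpha_\psi)$ has the
subgradient $w(g+2C\alpha_\psi)$ at $\psi$, for every $g\in\cG(\alpha_\psi)$. It is
therefore convex and continuous on $O$. Mazur's theorem \cite[Theorem 1.20]{Ph} states that
a continuous convex function on an open convex subset of a separable Banach space is
G\^ateaux differentiable on a dense set. At such points the subgradient is unique. By
\eqref{sep},
\begin{equation}\label{dense}
O_0=\{\psi\in O\colon\alpha_\psi\text{ has a unique history}\}\text{ is dense in }O.
\end{equation}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from Theorem~\ref{kernel}(ii)
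and Lemma~\ref{select}(c).

(c)$\Rightarrow$(a). By interlacing sequences, the limit in (c) does not depend on
$(\alpha_i)$. Fix $\psi\in C(\T^d)$. By \eqref{dense} there are $\eps_i\downarrow0$ and
$\psi_i\to\psi$ with $\eps_i\psi_i\in O_0$. Let $g^i$ be the final field of
$\alpha_i=\alpha'+\eps_iw\psi_i$. By (c) and \eqref{gamma}, $g^i$ converges pointwise and
boundedly to a function $\bar g$ that does not depend on $\psi$. Let $g\in\cG(\alpha')$.
Adding \eqref{semi} for the pairs $(\alpha',\alpha_i)$ and $(\alpha_i,\alpha')$, we get
\[
\langle g^i-g,w\psi_i\rangle\geq-2C\eps_i\|w\psi_i\|_2^2.
\]
Hence $\langle\bar g-g,w\psi\rangle\geq0$ for all $\psi$, which means that $wg=w\bar g$ a.e.
By \eqref{sep}, $\cG(\alpha')$ is a singleton.

(d)$\Rightarrow$(a). Compare (d) with \eqref{semi} along $\alpha'\pm\eps w\psi$. This gives
$wg=-wf$ a.e.\ for every $g\in\cG(\alpha')$, and \eqref{sep} applies.

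(a)$\Rightarrow$(d). Let $Q$ be the minimizer of $\cE_{\alpha'}$ and $g$ its final field.
Let $\alpha_i\to\alpha'$ in $L^2$, and let $Q_i$ minimize $\cE_{\alpha_i}$, with final field
$g^i$. By \eqref{Psi} and \eqref{apriori}, $(Q_i)$ is relatively compact. Any limit point
lies in $\cQ(\alpha')$, and is a minimizer by lower semicontinuity, Lemma~\ref{cont} and the
continuity of $V_t$. So $Q_i\to Q$. By Lemma~\ref{cont} and \eqref{gZ}, $g^i\to g$
pointwise, hence in $L^2$. With $\delta_i=\alpha_i-\alpha'$, two applications of
\eqref{semi} give
\[
-\|g^i-g\|_2\|\delta_i\|_2-C\|\delta_i\|_2^2
\leq V_t(\alpha_i)-V_t(\alpha')+\langle g,\delta_i\rangle\leq C\|\delta_i\|_2^2.
\]
This is (d) with $f=-g$. No other $f$ is possible, because $B$ is convex and $B-\alpha'$
spans $L^\infty$.

\medskip\noindent
(iii) Unsaturated profiles are dense in $B$, so the first claim follows from \eqref{dense}.
If $\|\alpha'\|_\infty<1$, then all nearby profiles are unsaturated, so the second claim
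follows from (ii).
\end{proof}

\section{Proof of Theorems \ref{frozen}--\ref{bif}}\label{S3}

For \eqref{glauber} with $\beta'=0$ each spin flips at rate $\frac12$. It goes from $j$ to
$k$ in time $t$ with probability $e^{\kappa jk}/(2\cosh\kappa)$, where
$\kappa=\kappa(t)$ is defined by $\tanh\kappa=e^{-t}$.

\subsection{Proof of Theorem \ref{frozen}}

\begin{proof}
The idea is that every perturbation of $\alpha'\equiv-1$ favors the same history. We choose
$h$ so that the discretization favors it too.

Let $\kappa=\kappa(t)$ and $2h=\kappa+f$, where $f(u)=a-\delta u_1(1-u_1)$ for
$u_1\in[0,1]$. Here $\delta>0$ is small and $a\in[0,\delta/4]$. Put
\[
G_\alpha(y)=\frac{y^2}4-\int du\sum_k\rho_k(\alpha(u))\log\cosh\big(y+f(u)+(1+k)\kappa\big),
\qquad y\in\R.
\]
Since $\cosh^2(1)>2$, for small $\delta$ every $G_\alpha$ is strictly convex on
$[1,\infty)$, and $G_{-1}$ is also strictly convex on $(-\infty,-1]$. For $f=0$ the global
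minimizers of $G_{-1}$ are $\pm y_*$, where $y_*=2\tanh y_*>1$. So for small $\delta$ they
lie in $\{|y|>1\}$. For $a=0$ we have $f\leq0$, and therefore $G_{-1}(-y)\leq G_{-1}(y)$ for
$y>0$. For $a=\delta/4$ the reverse holds. By continuity we can fix $a$ such that $G_{-1}$
has exactly two global minimizers, $y_-<-1$ and $y_+>1$.

Consider a time $t'$ with $\kappa'=\kappa(t')=\kappa+\zeta$. Gaussian linearization of the
interaction, followed by a shift by $\zeta$, gives
\[
\mu^n_{t'}(\eta)\ \propto\ \int_\R dy\ e^{-N(y^2/4+\zeta y/2)}
\prod_x\cosh\big(y+f(\tfrac xn)+(1+\eta(x))\kappa'\big).
\]
Let $\nu_{\eta,\zeta}$ be the probability measure proportional to the integrand. Put
$x=\lfloor nu\rfloor$. We may assume that $\eta(x)=-1$, and then
\begin{equation}\label{ratio}
\frac{\gamma^{u,n}_{t'}(+1\mid\eta)}{\gamma^{u,n}_{t'}(-1\mid\eta)}
=\int\frac{\cosh(y+f(x/n)+2\kappa')}{\cosh(y+f(x/n))}\,\nu_{\eta,\zeta}(dy).
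\end{equation}
The integrand is bounded and strictly increasing in $y$. For $\eta\equiv-1$, the
Euler-Maclaurin formula in the variable $u_1$ shows that $\nu_{-1,\zeta}$ has density
proportional to
\[
\exp\Big[-NG_{-1}(y)-\tfrac12N\zeta y+\tfrac\delta6\,n^{d-2}\tanh(y+a)+O(n^{d-4})\Big],
\]
uniformly in $y$. Since $d\geq3$, Laplace's method gives $\nu_{-1,0}\to\delta_{y_+}$ and
$\nu_{-1,1/n}\to\delta_{y_-}$. By \eqref{ratio}, the profile $-1$ is not strongly regular.
By Theorem~\ref{main}(i) it has more than one history.

Now let $\zeta=0$ and $\eta_n\to\alpha\in B$. The density of $\nu_{\eta_n,0}$ with respect
to $\nu_{-1,0}$ is non-decreasing in $y$, so $\nu_{\eta_n,0}([1,\infty))\to1$. By Laplace's
method, $\nu_{\eta_n,0}$ converges to the point mass at the unique minimizer of $G_\alpha$
on $[1,\infty)$. By \eqref{ratio}, $\alpha$ is regular.
\end{proof}

\subsection{Proof of Theorem \ref{bif}}

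\begin{proof}
(i) Let $t\leq1$, and consider two histories of the same profile. Let $d_\phi$ and $d_g$ be
the uniform distances between the trajectories and between their effective fields. Integrate
the first equation of \eqref{ham} from $t$ and the second from $0$. The uniform bound on $g$
gives
\[
d_\phi\leq Ct(d_\phi+d_g),\qquad d_g\leq\beta\|J\|_1d_\phi+Ct(d_\phi+d_g).
\]
For small $t$ this forces $d_\phi=d_g=0$. Now apply Theorem~\ref{kernel}(ii).

\medskip\noindent
(ii) By Theorem~\ref{main}(ii), $m'$ has two histories in the Curie-Weiss model. For each of
them $g_0$, $c_\pm$ and $b$ do not depend on $u$, so by \eqref{ham} neither do $g$ and
$\phi$. The Kac and Curie-Weiss costs agree on spatially constant trajectories. If the Kac
model had a unique history, then it would be spatially constant by translation invariance.
Both Curie-Weiss histories would then be Kac histories, a contradiction. Apply
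Theorem~\ref{main}(ii) again.

\medskip\noindent
(iii) The cost is invariant under $\phi\mapsto-\phi$. So a unique history of $0$ would have
to be $\phi\equiv0$, which has cost $0$. By Theorem~\ref{main}(ii) it suffices to find a
trajectory with negative cost that ends at $0$.

Choose $q$ with $\hat J(q)=J_*$, and put $e_q(u)=\cos(2\pi q\cdot u)$ and $r=1-\beta'J_*$.
Take $\phi_s=\eps y_se_q$ with $y_s=\sinh(r(t-s))/\sinh(rt)$. (For $r=0$, read all formulas
as limits.) Near the origin, \eqref{lagr} equals $\frac14(v+m-\beta'z)^2$ up to terms of
third order. Hence
\[
\lim_{\eps\to0}\frac{I^t(\phi)}{\eps^2\|e_q\|_2^2}
=\frac{1-\beta J_*}2+\frac14\int_0^t(\dot y_s+ry_s)^2\,ds
=\frac12\Big[1-\beta J_*+\frac r{e^{2rt}-1}\Big].
\]
This is negative exactly when $t>t_c$.

\medskip\noindent
(iv) Write $\alpha=\alpha'$. Here $b=0$. By \eqref{EL}, a minimizer $Q$ is obtained from the
rate-$\frac12$ chain by a tilt that depends only on $(u,\omega_0,\omega_t)$. Such measures
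are parametrized by $m_k(u)=Q(\omega_0\mid u,\omega_t=k)$. With
$m=\sum_k\rho_k(\alpha)m_k$, we have
\begin{equation}\label{twolayer}
\cE_\alpha(Q)=\int\sum_k\rho_k(\alpha)\big[\Phi(m_k)-\kappa km_k\big]\,du
-\frac\beta2\langle J*m,m\rangle+\log\cosh\kappa.
\end{equation}
At a minimizer $m_k=\tanh(x+k\kappa)$, where $x=\beta J*m$. Therefore
\begin{equation}\label{mchi}
m=\frac{\sinh2x+\alpha\sinh2\kappa}{\cosh2x+\cosh2\kappa},\qquad
\chi:=\sum_k\rho_k(\alpha)(1-m_k^2)=\frac{2\cosh2x-2m\sinh2x}{\cosh2x+\cosh2\kappa}.
\end{equation}
Varying $m_k$ in the direction $(1-m_k^2)/\chi$ varies $m$ in the constant direction $1$.
The second variation of \eqref{twolayer} is non-negative, so
\begin{equation}\label{stab}
\int\frac{du}{\chi(u)}\geq\beta.
\end{equation}
For $t\leq t_c$ we have $\cosh2\kappa\geq2\beta-1$, with equality at $t_c$. Since
$2\beta\leq3$, the odd function
\[
T(x)=\beta^{-1}x\,(\cosh2x+\cosh2\kappa)-\sinh2x
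\]
then has non-negative Taylor coefficients, and is strictly increasing.

Let $\alpha$ be constant. As in \cite{FHM14}, write
\[
-\langle J*m,m\rangle=\tfrac12\iint J(u-v)\,[m(u)-m(v)]^2\,du\,dv-\|m\|_2^2.
\]
The double integral is non-negative and vanishes on constants. So a minimizer minimizes the
remaining local terms of \eqref{twolayer} at a.e.\ $u$. This gives
$T(\beta m(u))=\alpha\sinh2\kappa$, which determines $m$, and hence $Q$.

Now let $\alpha=\eps e_q$ with $\hat J(q)<0$, and let $t\in[t_c-\eps^3,t_c]$. Suppose that
the history is unique. The problem is invariant under a change of sign combined with a
translation by half a period of $e_q$, so $\int m=0$. Since $J\geq0$ and $\int J=1$, the
Riemann-Lebesgue lemma gives $\theta=\sup_{p\neq0}|\hat J(p)|<1$. From \eqref{mchi} and
$T\geq0$ on $[0,\infty)$ we get $|m|\leq|J*m|+\eps$. Hence $\|m\|_2\leq\eps/(1-\theta)$, and
then $\|x\|_\infty+\|m\|_\infty=O(\eps)$. Expanding \eqref{mchi} we find, uniformly in $u$,
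\[
m=J*m+e^{-t_c}\alpha+O(\eps^3),\qquad
\frac1\chi=\beta-(2\beta-1)x^2+2\beta mx+O(\eps^3).
\]
Solving the first relation on functions of mean zero gives
$m=e^{-t_c}\alpha/(1-\hat J(q))+O(\eps^3)$ in $L^2$. The second then gives
\[
\int\frac{du}\chi-\beta\leq2\beta^2\langle m,J*m\rangle+O(\eps^3)
=\frac{\beta^2e^{-2t_c}\hat J(q)}{(1-\hat J(q))^2}\,\eps^2+O(\eps^3).
\]
For small $\eps$ this contradicts \eqref{stab}. So $\alpha$ has several histories, and it is
bad by Theorem~\ref{main}(ii).
\end{proof}

\appendix
\section{Proof of Proposition \ref{conc}}\label{appA}

In this appendix $N$ stands for $|\Lambda_n|$. Note that $|U_n|\leq C(1+M_n(\#))$, and that
$\eta_n\to\alpha$ implies
\begin{equation}\label{marg}
\frac1N\sum_{y\in\Lambda_n}\delta_{(y/n,\eta_n(y))}\longrightarrow
du\sum_k\rho_k(\alpha(u))\,\delta_k\qquad\text{weakly}.
\end{equation}

\subsection{Lower bound}

Let $Q$ minimize $\cE_\alpha$, and put $\tilde{\mathbf P}_n=\bigotimes_yQ_{y/n,\eta_n(y)}$,
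with $Q_{u,k}$ as in \eqref{EL}. For continuous $f$ with $|f|\leq C(1+\#)$, the map
$u\mapsto Q_{u,k}(f(u,\cdot))$ is continuous. So under $\tilde{\mathbf P}_n$ the mean of
$M_n(f)$ tends to $Q(f)$ by \eqref{marg}, while its variance is $O(1/N)$. Thus $M_n\to Q$ in
probability, and $M_n(\#)$ is bounded in $L^2$. Lemma~\ref{cont} and \eqref{Un} give
$\tilde{\mathbf E}_nU_n\to F(Q)$. The map $u\mapsto S(Q_{u,k}\mid R_k)$ is also continuous,
so $N^{-1}S(\tilde{\mathbf P}_n\mid\mathbf R_n)\to S(Q\mid R^\alpha)$. The entropy
inequality yields
\begin{equation}\label{lower}
\liminf_nN^{-1}\log\cZ_n\geq-\cE_\alpha(Q)=-V_t(\alpha).
\end{equation}

\subsection{Moments and tightness}

By \eqref{lower} and independence under $\mathbf R_n$,
\[
\mathbf E_n\,e^{NM_n(\#)}\leq\cZ_n^{-1}\,\mathbf R_n\big(e^{CN(1+M_n(\#))}\big)\leq e^{CN}.
\]
Jensen's inequality gives $\mathbf E_n\,e^{pM_n(\#)}\leq e^{Cp}$ for $p\leq N$, which proves
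(b). It follows that
\begin{equation}\label{sn}
s_n:=N^{-1}S(\mathbf P_n\mid\mathbf R_n)=\mathbf E_nU_n-N^{-1}\log\cZ_n
\end{equation}
is bounded. The entropy inequality gives
$\mathbf E_nM_n(\Psi)\leq s_n+\max_k\log R_k(e^\Psi)$. Tightness now follows from
\eqref{Psi} and Markov's inequality.

\subsection{Upper bound}

Take any subsequence along which $s_n\to s$ and $M_n$ converges in law to some $M$. By
\eqref{marg}, $M\in\cQ(\alpha)$ a.s. By the Donsker-Varadhan formula and the Lindel\"of
property of $\cP_1$, there are $f_1=0,f_2,\ldots\in C_b(X)$ such that
\[
S_l(Q):=\max_{i\leq l}\big\{Q(f_i)-\log R^\alpha(e^{f_i})\big\}\ \uparrow\ S(Q\mid R^\alpha)
\qquad\text{as }l\to\infty,\text{ for all }Q\in\cP_1.
\]
Independence, concavity of the logarithm and \eqref{marg} give
$N^{-1}\log\mathbf R_n(e^{NM_n(f_i)})\leq\log R^\alpha(e^{f_i})+o(1)$. Hence
$\mathbf R_n(e^{NS_l(M_n)})\leq l\,e^{o(N)}$, and the entropy inequality gives
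$\mathbf E_nS_l(M_n)\leq s_n+o(1)$. Letting $n\to\infty$ and then $l\to\infty$, we obtain
$\mathbf E\,S(M\mid R^\alpha)\leq s$.

In particular $M\ll R^0$ a.s. So Lemma~\ref{cont}, \eqref{Un} and (b) give
$\mathbf E_nU_n\to\mathbf EF(M)$. By \eqref{lower} and \eqref{sn}, along the subsequence,
\[
-V_t(\alpha)\leq\lim_nN^{-1}\log\cZ_n=\mathbf EF(M)-s\leq-\mathbf E\,\cE_\alpha(M)
\leq-V_t(\alpha).
\]
Equality holds throughout. This proves (a). It also shows that
$\cE_\alpha(M)=V_t(\alpha)$ a.s., which completes the proof of (c). \qed

\end{document}
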